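\documentclass[envcountsame]{llncs}

\usepackage{amssymb,mathtools,times,hyperref}
\usepackage{enumerate}

\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Umc}{\mathcal{U}}
\newcommand{\Xmc}{\mathcal{X}}
\newcommand{\Zmc}{\mathcal{Z}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\ECTL}{\mathsf{ECTL}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\SAT}{\mathsf{SATCTL}^*}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\neX}{\mathsf{X}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Scat}{\mathsf{Scat}}
\newcommand{\Any}{\mathsf{Any}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\poly}{\mathrm{poly}}
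\newcommand{\emb}{\sqsubseteq}
\newcommand{\down}{{\downarrow}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Satisfiability of CTL${}^*$ with constraints\\ over arbitrary linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that satisfiability for $\CTL^*$ with constraints is $2\EXPTIME$-complete over every linear order with finitely many arbitrary unary predicates. Moreover, from a formula one can compute finitely many regular words such that the formula is satisfiable over exactly those orders into which one of the words embeds. Earlier results covered particular orders, such as $\mathbb{Z}$ and $\mathbb{Q}$.
\end{abstract}

\section{Introduction}

Temporal logics with constraints describe systems whose states store values from an infinite structure, the concrete domain. Besides atomic propositions, a formula may use constraints such as $x<\neX y$, which compares the present value of $x$ with the next value of $y$. Very often the domain is a linear order, and the values are time stamps, priorities or ranks. The choice of the order matters. For instance, $\mathsf{EG}(x<\neX x\wedge x<y\wedge y=\neX y)$ asks for a bounded increasing sequence. It is satisfiable over $\mathbb{Q}$ and over the ordinal $\omega+1$, but not over $\mathbb{Z}$. With branching, such requests can be nested: between any two consecutive members of the sequence a formula can ask for a further sequence, and so on.

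Demri and Gascon \cite{DG08} proved that satisfiability for $\LTL$ with constraints over
\begin{equation}\label{eq-Z}
\Zmc=(\mathbb{Z},<,=,(=_a)_{a\in\mathbb{Z}},(\equiv_{a,b})_{0\le a<b})
\end{equation}
is $\mathsf{PSPACE}$-complete. Here $=_a$ and $\equiv_{a,b}$ are the unary predicates $\{a\}$ and $a+b\mathbb{Z}$. Carapelle, Kartzow and Lohrey \cite{CKL13} showed decidability for $\CTL^*$ over $\Zmc$, and later for $\ECTL^*$ \cite{CKL16}. Their method also covers $\mathbb{N}$, $\mathbb{Q}$ and the lexicographic powers of $\mathbb{Z}$. With Feng, they treated the classes of all semi-linear orders and of all ordinal trees, where the domain may be chosen to suit the formula \cite{CFKL17}. Building on work of Labai, Ortiz and \v{S}imkus \cite{LOS20}, Demri and Quaas \cite{DQ25} determined the complexity: $\CTL^*$ over the integers with order and constants is $2\EXPTIME$-complete. Demri and Gu \cite{DGu26} study tree constraint automata over domains in which, as in $\mathbb{Q}$, locally consistent constraints can always be solved. For linear time there is a result about arbitrary orders. Segoufin and Toru\'nczyk \cite{ST11} decide emptiness of register automata on words over linear orders with finitely many unary predicates, under computability assumptions on the order. We know of no such result for branching time.

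In this paper we remove all assumptions on the order. We show that satisfiability for $\CTL^*$ with constraints is $2\EXPTIME$-complete over \emph{every} linear order with finitely many unary predicates (Theorem~\ref{thm-main}). Neither the order nor the predicates need to be countable or computable. We also determine how satisfiability depends on the domain. A linear order with predicates can be read as a (transfinite) word. From a formula $\phi$ we compute finitely many regular words such that $\phi$ is satisfiable over a domain if and only if one of them embeds into it (Theorem~\ref{thm-basis}). This yields an exact criterion for domains with infinitely many predicates: satisfiability is decidable if and only if one can decide which regular words embed into the domain (Theorem~\ref{thm-iff}). For $\Zmc$ we obtain the $2\EXPTIME$ bound with constants and moduli in binary, even after adding a predicate for the primes.

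The proof has two steps. In the first step we consider classes of words that are described by \emph{terms}. These resemble regular expressions, but have iteration operators for well-ordered, scattered and other kinds of products. We decide whether a formula is satisfiable over some word of such a class, and we show that it is then satisfiable over a regular word of the class. Hence a formula cannot tell arbitrary well-orders from the orders $\omega^m$, or arbitrary scattered orders from the orders $\mathbb{Z}^m$. In the second step we show that the words avoiding a finite set of regular words are described by finitely many terms. Since regular words are well-quasi-ordered, every domain can then be replaced by finitely many terms.

Several ideas come from earlier work. Replacing solvability of a constraint system by a regular condition that is exact on regular models is the approach of \cite{DD07,LOS20,DQ25} to the integers. Lemma~\ref{lem-Z} is a variant of the characterization of homomorphisms to $\mathbb{Z}$ in \cite{CKL13}, where lexicographic orders are also handled coordinatewise. Our rank bounds follow the pattern of those for automatic structures \cite{Del04,KRS05}. The second step uses Ramsey and condensation arguments familiar from the theory of countable words \cite{CCP18}, and Theorem~\ref{thm-basis} uses the scheme of Valk and Jantzen \cite{VJ85} for computing a basis of an upward closed set.

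Linearity cannot be relaxed much: there is a partial order of width two over which already $\LTL$ is undecidable (Section~\ref{sec-ext}). The algorithm of Theorem~\ref{thm-main} has a finite amount of information about the domain built in, and our proof of Theorem~\ref{thm-basis} gives no complexity bound.

\section{Preliminaries}

Let $[1,d]=\{1,\dots,d\}$. A \emph{$d$-tree} is a mapping from the set of nodes $[1,d]^*$ to a finite alphabet. It is \emph{regular} if it has only finitely many different subtrees. By an \emph{automaton} we mean an alternating parity automaton on $d$-trees which in each step moves to a child or stays at the current node. We use the following standard facts.

\begin{theorem}[cf.~\cite{MS95,Rab72,Var98}]\label{thm-aut}
Automata can be complemented without adding states, and intersected by taking their disjoint union with one new state. Emptiness of an automaton with $n$ states and a transition table of size $s$ is decidable in time $2^{\poly(n+d+\log s)}$. Every non-empty automaton accepts a regular tree.
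\end{theorem}

We write $I^*$ for the reverse of a linear order $I$. An order is \emph{scattered} if $\mathbb{Q}$ does not embed into it. A scattered sum of scattered orders is scattered. By Hausdorff's theorem, every countable scattered order is obtained from finite orders by iterating $\omega$-sums, $\omega^*$-sums and finite sums, see \cite{Ros82}.

\section{Words and terms}

A \emph{word} over a finite alphabet $\Sigma$ is a linear order whose elements, the positions, are labeled by letters of $\Sigma$. We write $u\emb v$ ($u$ \emph{embeds} into $v$) if there is a strictly increasing, label preserving map from $u$ to $v$. We write $u\equiv v$ if $u\emb v\emb u$. For a linear order $I$, the product $\prod_{i\in I}u_i$ is the concatenation of the words $u_i$ in the order $I$, and $u^I$ is the product of $I$ copies of $u$. For $\emptyset\ne A\subseteq\Sigma$ let $\eta_A$ be $\mathbb{Q}$, labeled by $A$ such that every letter of $A$ occurs densely. Every countable word over $A$ embeds into $\eta_A$, and $\eta_A$ embeds into each of its non-empty open intervals.

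The \emph{regular words} are generated from the letters and the words $\eta_A$ by concatenation, $T\mapsto T^\omega$ and $T\mapsto T^{\omega^*}$. They are given to algorithms as expressions. For a set $B$ of regular words, $\Av(B)$ is the class of all countable words into which no word of $B$ embeds.

\begin{lemma}\label{lem-wqo}
Every set $U$ of regular words has a finite subset $B$ such that for each $T\in U$ some word of $B$ embeds into $T$.
\end{lemma}
\begin{proof}
The three operations are monotone for $\emb$, and their arguments embed into their results. So a homeomorphic embedding of expressions yields an embedding of words, and Kruskal's tree theorem \cite{Kru60} applies. (The lemma is also a special case of Laver's theorem \cite{Lav71}.) \qed
\end{proof}

We use seven classes $K$ of non-empty countable linear orders, each with distinguished members $K[1],K[2],\dots$, where $K[m]$ embeds into $K[m+1]$:
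\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
$K$ & members & $K[m]$\\ \hline
$\Fin$ & finite orders & $[1,m]$\\
$\Nat$, $\Nat^*$ & suborders of $\omega$, resp.\ of $\omega^*$ & $\omega$, resp.\ $\omega^*$\\
$\Ord$, $\Ord^*$ & well-orders, resp.\ their reverses & $\omega^m$, resp.\ $(\omega^m)^*$\\
$\Scat$ & scattered orders & $\mathbb{Z}^m$, ordered lexicographically\\
$\Any$ & all orders & $\mathbb{Q}$
\end{tabular}
\end{center}
\emph{Terms} are given by the grammar $\tau::=\varepsilon\mid a\mid\tau\tau\mid\tau^K$, where $a\in\Sigma$ and $K$ is one of these classes. A \emph{leaf} of $\tau$ is an occurrence of a letter. A \emph{power} of $\tau$ is an occurrence $e$ of a subterm of the form $\theta^K$, and we write $K_e$ for its class. An \emph{assignment} $I$ selects an order $I_e\in K_e$ for every power $e$. Replacing each exponent by the selected order gives a word $\tau[I]$. We set
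\[
\Cmc(\tau)=\{u\mid u\emb\tau[I]\text{ for some assignment }I\}.
\]
We write $\tau[m]$ for the word obtained by selecting $K_e[m]$ for all $e$. If $\tau[m]$ is non-empty, it is $\equiv$-equivalent to a regular word, because $u^{\mathbb{Z}}=u^{\omega^*}u^\omega$ and $u^{\mathbb{Q}}\equiv\eta_A$ for the set $A$ of letters of a non-empty countable word $u$. Conversely, a regular word $T$ translates into a term $\tau$ with $\Cmc(\tau)=\{u\mid u\emb T\}$, using only $\Nat$, $\Nat^*$ and $\Any$.

\begin{lemma}\label{lem-terms}
We have $\Cmc(\tau\tau')=\{uv\mid u\in\Cmc(\tau),v\in\Cmc(\tau')\}$. If $\Fin$ does not occur in $\theta$, or if $K=\Fin$, then $\Cmc(\theta^K)$ consists of the products $\prod_{i\in I}u_i$ with $I\in K$ and all $u_i\in\Cmc(\theta)$.
\end{lemma}
\begin{proof}
We only have to find one assignment for $\theta$ that serves all $u_i$. In each of the seven classes, finitely many members embed into a common member. In each class other than $\Fin$, so do countably many. \qed
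\end{proof}

\section{$\CTL^*$ with constraints}

A \emph{colored order} is a structure $\Lmc=(L,<,=,P_1,P_2,\dots)$, where $(L,<)$ is a non-empty linear order and the $P_i$ are finitely or countably many subsets of $L$. For a finite set $\sigma$ of these predicates, $\Lmc_\sigma$ is the word over $\Sigma=2^\sigma$ that labels each element of $L$ with the predicates true of it. Conversely, we view words over $2^\sigma$ as colored orders, and write $a(x)$ to say that $x$ carries the letter $a$.

We follow the definitions of \cite{CKL13}. State formulas $\phi$ and path formulas $\psi$ are given by
\begin{align*}
\phi&::=p\mid\neg\phi\mid\phi\wedge\phi\mid\Ex\psi,\\
\psi&::=\phi\mid\neg\psi\mid\psi\wedge\psi\mid\neX\psi\mid\psi\Until\psi\mid
\neX^ix<\neX^jy\mid\neX^ix=\neX^jy\mid P(\neX^ix),
\end{align*}
where $p$ is a proposition, $x,y$ are variables, $P$ is a predicate, and $i,j\ge0$ are written in unary. The last three kinds of formulas are the \emph{constraints}. A model over $\Lmc$ is a Kripke structure without dead ends in which every state assigns an element of $L$ to every variable. On a path $s_0s_1\cdots$, the expression $\neX^ix$ denotes the value of $x$ in $s_i$. All other operators, and the abbreviations $\mathsf{A}$ and $\mathsf{G}$, have their usual meaning. A state formula is \emph{$\Lmc$-satisfiable} if it holds in some state of some model over $\Lmc$. The corresponding decision problem is $\SAT(\Lmc)$. Clearly, a $u$-satisfiable formula is $v$-satisfiable whenever $u\emb v$.

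\begin{theorem}[cf.~\cite{Gas09,CKL13}]\label{thm-tree}
From $\phi$ one can compute $d\le|\phi|+1$ such that, for every $\Lmc$, if $\phi$ is $\Lmc$-satisfiable then it holds at the root of a model over $\Lmc$ whose underlying graph is the tree $[1,d]^*$.
\end{theorem}
In particular, a $u$-satisfiable formula is $v$-satisfiable for some countable $v\emb u$.

We now pass to automata. Fix a number $k\geq 1$ of registers, and give the root of $[1,d]^*$ an auxiliary parent. A \emph{point} is a pair $(v,i)$, where $v$ is a node or the auxiliary parent and $i\in[1,k]$. The \emph{bag} of a node $v$ consists of the $2k$ points of $v$ and of its parent. We refer to them by $2k$ fixed names. A \emph{frame} is a total preorder on these names, and a \emph{frame tree} is a $d$-tree labeled by frames. A map from the points to a linear order \emph{realizes} a frame tree if it orders every bag exactly as its frame prescribes.

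A \emph{register tree} over a word $u$ assigns propositions (from a fixed finite set) to the nodes and positions of $u$ to the points. Its \emph{abstraction} is the $d$-tree that records at each node the propositions, the letters of the points in the bag, and the frame by which these points are ordered. An automaton is \emph{$u$-satisfiable} if it accepts the abstraction of some register tree over $u$.

\begin{lemma}\label{lem-ctl}
From a formula $\phi$ with predicates in $\sigma$ one can compute $k,d\le\poly(|\phi|)$ and an automaton $\Amc_\phi$ of size $2^{\poly(|\phi|+|\sigma|)}$ such that, for all words $u$ over $2^\sigma$, the formula $\phi$ is $u$-satisfiable if and only if $\Amc_\phi$ is.
\end{lemma}
\begin{proof}
Take $d$ from Theorem~\ref{thm-tree}, and let $D$ be the largest exponent of $\neX$ in a constraint. We may assume that $\phi$ contains a variable. For each variable $x$ and $0\le j\le D$ we use a register $x_j$ for the value that $x$ had $j$ steps ago. The automaton checks that $x_{j+1}$ at each node equals $x_j$ at its parent. A constraint $\neX^ix<\neX^jy$ then holds on a path if and only if $x_{D-i}<y_{D-j}$ holds $D$ steps later, and likewise for the other constraints. This can be read off the abstraction. So $\phi$ becomes an ordinary $\CTL^*$-formula of polynomial length about the abstraction, which translates into an automaton of exponential size \cite{KVW00}. \qed
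\end{proof}

For later use we show that formulas can detect regular words.

\begin{lemma}\label{lem-chi}
From a regular word $T$ one can compute a formula that, for every word $u$, is $u$-satisfiable if and only if $T\emb u$.
\end{lemma}
\begin{proof}
First we compute a word $\equiv$-equivalent to $T$ from the grammar
\[
R::=\varepsilon\mid RaR\mid(Ra)^\omega\mid(bR)^{\omega^*}\mid(Ra)^\omega(bR)^{\omega^*}\mid\eta_A .
\]
Write $T$ as a product of letters and of factors $V^\omega$, $V^{\omega^*}$ and $\eta_A$. By induction $V\equiv R$ for some $R$ from the grammar. For a letter $a$ of the factor in question, replace the factor by $a(Ra)^\omega$, $(aR)^{\omega^*}a$ or $a\eta_Aa$, respectively. Now two infinite factors are adjacent only if the first is an $\omega$-power and the second an $\omega^*$-power. Hence the product belongs to the grammar.

We use variables $\ell$ and $r$ for the ends of an open interval. They may take the values $-\infty$ and $+\infty$, which is coded by two propositions. Let $\langle s,t\rangle\chi$ abbreviate $\Ex(\neX\ell=s\wedge\neX r=t\wedge\neX\chi)$. Let $\chi_\varepsilon$ be true, and
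\begin{align*}
\chi_{RaR'}={}&\Ex(\ell<x<r\wedge a(x))\wedge\langle\ell,x\rangle\chi_R\wedge\langle x,r\rangle\chi_{R'},\\
\chi_{(Ra)^\omega}={}&\mathsf{EG}(\ell<x<r\wedge a(x)\wedge\langle\ell,x\rangle\chi_R\wedge\neX\ell=x\wedge\neX r=r),\\
\chi_{(Ra)^\omega(bR')^{\omega^*}}={}&\mathsf{EG}(\ell<x<y<r\wedge a(x)\wedge b(y)\wedge\langle\ell,x\rangle\chi_R\wedge\langle y,r\rangle\chi_{R'}\\
&\qquad\wedge\neX\ell=x\wedge\neX r=y),\\
\chi_{\eta_A}={}&p\wedge\mathsf{AG}\Big(p\to\bigwedge_{i=1}^ma_i(x_i)\wedge\bigwedge_{i=0}^m\big(x_i<x_{i+1}\wedge\langle x_i,x_{i+1}\rangle p\big)\Big).
\end{align*}
Here $A=\{a_1,\dots,a_m\}$, $x_0=\ell$ and $x_{m+1}=r$. The formula for $(bR)^{\omega^*}$ is symmetric to the second one. By induction, $\chi_R$ can be satisfied with given values $\ell<r$ if and only if $R$ embeds into the interval $(\ell,r)$. Indeed, the witnesses in a model form a copy of $R$. Conversely, a copy of $R$ supplies the values for a tree model with a separate successor for each path quantifier $\Ex$. Finally, we require $\ell=-\infty$ and $r=+\infty$. \qed
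\end{proof}

\section{Satisfiability over a term}\label{sec-term}

This section is devoted to the following result.

\begin{theorem}\label{thm-term}
Let $\tau$ be a term, and let $\Amc$ be an automaton for $k$ registers on $d$-trees, with $n$ states and a transition table of size $s$. One can decide in time $2^{\poly(n+d+k+|\tau|+\log s)}$ whether $\Amc$ is $u$-satisfiable for some $u\in\Cmc(\tau)$. If so, then $\Amc$ is $\tau[m]$-satisfiable for some $m$.
\end{theorem}
We treat the powers of $\tau$ one at a time, by means of the next proposition.

\begin{proposition}\label{prop-K}
For each of the seven classes $K$ one can construct an automaton $\Bmc_K$ on frame trees, with $O(k^2)$ states, such that:
\begin{enumerate}[(a)]
\item $\Bmc_K$ accepts every frame tree that is realizable in an order from $K$;
\item every regular frame tree accepted by $\Bmc_K$ is realizable in some $K[m]$.
\end{enumerate}
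\end{proposition}

A frame tree is \emph{consistent} if the frames of every node and each of its children agree on their common points. Realizable frame trees are consistent, and a consistent one can be realized in $\mathbb{Q}$ by choosing values from the root downwards.

Fix a consistent frame tree $f$. We add two points $\bot$ and $\top$ to all bags, as new least and greatest elements. Let $P$ be the set of all points, and let $P_v$ be the union of the bags in the subtree at $v$. Let $\le$ be the transitive closure of the union of all frames, and write $x<y$ if $x\le y$ and $y\not\le x$. Since $f$ is realizable in $\mathbb{Q}$, the preorder $\le$ agrees with the frame on every bag. Thus every map from $P$ to a linear order that preserves $\le$ and $<$ realizes $f$. A \emph{chain} is a set that is linearly ordered by $<$.

A sequence of comparisons inside bags can cross an edge of the tree only at a point that lies in both bags of the edge. This has two consequences.
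\begin{enumerate}[(P1)]
\item Let $x\le y$, where $x$ is in the bag of $w$ and $y$ in the bag of $w'$. Then the bag of every node on the tree path between $w$ and $w'$ contains some $z$ with $x\le z\le y$. For two adjacent nodes of this path, $z$ can be chosen in both bags.
\item The restriction of $\le$ to $P_v$ is determined by the subtree of $f$ at $v$.
\end{enumerate}

An \emph{interval} is a triple $J=(v,x,y)$, where $x<y$ are points in the bag of $v$. We call $x$ and $y$ its left and right end. For $J'=(v',x',y')$ we write $J\le J'$ if $y\le x'$. We say that $J'$ \emph{refines} $J$ if $v'$ lies in the subtree at $v$, $x\le x'$ and $y'\le y$. Consider the following configurations.
\begin{itemize}
\item An \emph{ascending sequence} is an infinite sequence of intervals, each refining the previous one, whose left ends increase strictly. It is \emph{bounded} if no right end is $\top$.
\item \emph{Descending sequences} and their boundedness are defined symmetrically. Here the right ends decrease strictly.
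\item A \emph{splitting family} is a non-empty set of intervals in which every member is refined by two members $J_1\le J_2$.
\end{itemize}
The \emph{$K$-obstructions} are the following.
\begin{center}
\begin{tabular}{l@{\qquad}l}
$\Fin$ & ascending sequences and descending sequences\\
$\Nat$ & descending sequences and bounded ascending sequences\\
$\Ord$ & descending sequences\\
$\Scat$ & splitting families\\
$\Any$ & none
\end{tabular}
\end{center}
For $\Nat^*$ and $\Ord^*$ we exchange ``ascending'' and ``descending''.

\begin{lemma}\label{lem-obstr}
The consistent frame trees without a $K$-obstruction are recognized by an automaton $\Bmc_K$ with $O(k^2)$ states. They include all frame trees that are realizable in an order from $K$.
\end{lemma}
\begin{proof}
Consistency is checked separately for each pair of registers. By Theorem~\ref{thm-aut} it remains to recognize the presence of an obstruction. The automaton stores the names of the ends of an interval at the current node. It starts with $(\varepsilon,\bot,\top)$, which all intervals refine. It may \emph{shrink} the interval at the current node, or \emph{descend} to a child whose bag contains both ends. By (P1), these moves lead from $J$ to exactly the intervals that refine $J$. So an ascending sequence exists if and only if some run increases the left end infinitely often. For bounded sequences we count an increase only when the right end is not $\top$. Descending sequences are symmetric.

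For splitting families we add a third move. From $(v,x,y)$ the automaton may choose $z$ in the bag of $v$ with $x<z<y$ and \emph{split} universally into $(v,x,z)$ and $(v,z,y)$. Every path of the run has to split infinitely often. The intervals of an accepting run form a splitting family. Conversely, let $J$ belong to a splitting family and be refined by members $J_1\le J_2$. Let $w$ be the last common ancestor of the nodes of $J_1$ and $J_2$. By (P1), the bag of $w$ contains points $x',z,y'$ such that $(w,x',y')$ refines $J$, $J_1$ refines $(w,x',z)$, and $J_2$ refines $(w,z,y')$. The automaton can move from $J$ to $(w,x',y')$, split at $z$, and continue to $J_1$ and $J_2$. Repeating this gives an accepting run.

For the second claim, an ascending sequence yields an infinite increasing sequence of values in every realization. These values are bounded from above if the sequence is bounded. Descending sequences are symmetric. A splitting family yields intervals $J_t$ for $t\in\{0,1\}^*$ such that $J_{t0}\le J_{t1}$ refine $J_t$. The right end $z_t$ of $J_{t0}$ lies strictly between the ends of $J_t$. Hence $z_{t0t'}<z_t<z_{t1t''}$ for all $t,t',t''$, and the points $z_t$ form a copy of $\mathbb{Q}$. \qed
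\end{proof}

This proves part (a) of Proposition~\ref{prop-K}. For part (b), let $f$ be consistent and regular. Let $F$ be a finite non-empty set of nodes that contains all ancestors of its members. We call $v\notin F$ an \emph{exit} of $F$ if its parent is in $F$. There are finitely many exits, and their subtrees cover all nodes outside $F$.

\begin{lemma}\label{lem-ord}
If $f$ has no descending sequence, then it is realizable in some $\omega^m$. If in addition it has no bounded ascending sequence (resp., no ascending sequence), then it is realizable in $\omega$ (resp., in a finite order).
\end{lemma}
\begin{proof}
We first show that $<$ is well-founded. Suppose that $z_0>z_1>\cdots$, and place each $z_i$ at a node whose bag contains it. By K\"onig's lemma there is a branch $v_0,v_1,\dots$ such that the subtree at each $v_n$ receives infinitely many $z_i$. Let $y_n$ be a least point in the bag of $v_n$ with $y_n\ge z_i$ for some $i$. Then $y_n>z_j$ for all large $j$. Choosing $z_j$ in the subtree at $v_{n+1}$, we get $y_{n+1}\le y_n$ from (P1). Moreover, fix $j$ with $z_j<y_n$, and take $n'>n$ so large that $z_j$ is placed outside the subtree at $v_{n'}$. Applying (P1) to $z_j$ and a later point in this subtree gives $y_{n'}\le z_j<y_n$. So a subsequence of the intervals $(v_n,\bot,y_n)$ is descending, a contradiction.

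For $D\subseteq P$ let $\hgt(D)$ be the ordinal height of $(D,<)$, and let $\down y=\{x\mid x<y\}$. The rank function $y\mapsto\hgt(\down y)$ preserves $\le$ and $<$, and its range is the ordinal $\hgt(P)$. Recall that $\hgt(D_1\cup D_2)\le\hgt(D_1)\oplus\hgt(D_2)$, where $\oplus$ is the natural sum; this is witnessed by the map $x\mapsto\hgt(\down x\cap D_1)\oplus\hgt(\down x\cap D_2)$.

Given $y$, let $F$ consist of a node whose bag contains $y$ and all its ancestors. Then $\down y$ is the union of a finite set and the sets $\down y\cap P_v$ for the exits $v$ of $F$. Let $z$ be a greatest point in the bag of $v$ with $z\le y$. By (P1), the set $\down y\cap P_v$ equals
\begin{equation}\label{eq-parts}
\{x\in P_v\mid x\le z\}\quad\text{or}\quad\{x\in P_v\mid x<z\}.
\end{equation}
By (P2) and regularity, the sets of the form \eqref{eq-parts} have only finitely many different heights. If $\hgt(\down y)=\omega^m$ with $m\ge1$, then one of these heights is $\omega^m$, since the ordinals below $\omega^m$ are closed under $\oplus$. Hence $\hgt(P)\le\omega^m$ for some $m$, which proves the first claim.

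Call an interval $(v,x,y)$ \emph{tall} if $P_v$ contains arbitrarily long chains between $x$ and $y$. By (P2) and regularity, some $N\ge1$ bounds the size of such chains for all intervals that are not tall. We claim that every tall interval $J=(v,x,y)$ is refined by a tall interval one of whose ends lies strictly between $x$ and $y$.

Take a chain $x<c_1<\dots<c_{2N+1}<y$ in $P_v$. Place each $c_i$ at a node in the subtree at $v$ whose bag contains it, and let $w$ be the last common ancestor of these nodes. Either some $c_i$ is placed at $w$, or some $c_i$ and $c_{i+1}$ are placed in the subtrees of different children of $w$. In both cases, using (P1) in the second, the bag of $w$ contains a point $z$ with $c_1\le z\le c_{2N+1}$ that is comparable with all $c_i$. By (P1) it also contains points $x',y'$ with $x\le x'\le c_1$ and $c_{2N+1}\le y'\le y$. At least $N+1$ of the $c_i$ lie between $x'$ and $z$, or between $z$ and $y'$. So $(w,x',z)$ or $(w,z,y')$ is a tall interval, and the claim follows.

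Iterating the claim and passing to a subsequence, we find an ascending or descending sequence of refinements of any tall interval. By assumption it is ascending. Now suppose that $\hgt(\down y)$ is infinite. Then one of the sets \eqref{eq-parts} has infinite height, so $(v,\bot,z)$ is tall for some $v$ and $z\le y$. This gives an ascending sequence, which is bounded if $y\ne\top$. Without bounded ascending sequences, all points other than $\top$ therefore have finite rank. Without any ascending sequence, $\top$ has finite rank as well. \qed
\end{proof}

For the scattered case we need a variant of a lemma from \cite{CKL13}.

\begin{lemma}\label{lem-Z}
Let $(D,\le)$ be a countable preorder, and let $\ll$ be a subrelation of $<$ such that $x'\le x\ll y\le y'$ implies $x'\ll y'$. Assume that for all $x\le y$ there is a largest number $m=\delta(x,y)$ for which some sequence $x\le z_0\ll\dots\ll z_m\le y$ exists. Then there is a monotone map $g\colon D\to\mathbb{Z}$ such that $x\ll y$ implies $g(x)<g(y)$.
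\end{lemma}
\begin{proof}
We have $\delta(x,x)=0$, and $\delta(x,z)+\delta(z,y)\le\delta(x,y)$ for $x\le z\le y$. We define $g$ along an enumeration of $D$ and maintain $g(y)-g(x)\ge\delta(x,y)$ for $x\le y$. For a new element $z$, this imposes finitely many lower bounds $g(x)+\delta(x,z)$ with $x\le z$, and finitely many upper bounds $g(y)-\delta(z,y)$ with $z\le y$. By the inequality for $\delta$, no lower bound exceeds an upper bound. \qed
\end{proof}

\begin{lemma}\label{lem-scat}
If $f$ has no splitting family, then it is realizable in some $\mathbb{Z}^m$.
\end{lemma}
\begin{proof}
Let $\Umc_0$ be the set of all intervals. Let $\Umc_{j+1}$ be the set of intervals that, for every $n$, are refined by $n$ intervals $J_1\le\dots\le J_n$ from $\Umc_j$. By induction $\Umc_{j+1}\subseteq\Umc_j$. By (P2), whether $(v,x,y)\in\Umc_j$ depends only on the subtree of $f$ at $v$ and the names of $x$ and $y$. Since $f$ is regular, $\Umc_{m+1}=\Umc_m$ for some $m$. This set is empty, because otherwise it is a splitting family.

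Write $x\ll_jy$ if there is $(v,x',y')\in\Umc_j$ with $x\le x'$ and $y'\le y$. Then $\ll_m$ is empty. The relation $\ll_0$ equals $<$, because a sequence of comparisons witnessing $x<y$ contains a strict comparison inside some bag.

We claim that $x\ll_{j+1}y$ whenever there are arbitrarily long $\ll_j$-sequences between $x$ and $y$. In that case there are arbitrarily long sequences $J_1\le\dots\le J_n$ from $\Umc_j$ with all ends between $x$ and $y$. Choose $F$ such that $x$ and $y$ occur in bags of $F$. Only finitely many intervals are located in $F$. So there is one exit $v$ of $F$ whose subtree contains arbitrarily long sequences of this kind. In the bag of $v$, let $x'$ be least with $x\le x'$, and let $y'$ be greatest with $y'\le y$. By (P1), all intervals of these sequences refine $(v,x',y')$. Hence $(v,x',y')\in\Umc_{j+1}$, which proves the claim.

We now show by induction on $j$ that every set $D\subseteq P$ without a pair $x\ll_jy$ has a map to $\mathbb{Z}^j$ that preserves $\le$ and $<$. For $j=0$ the constant map works. Let $D$ have no pair $x\ll_{j+1}y$. By the claim, Lemma~\ref{lem-Z} applies to $D$ and $\ll_j$, and yields $g\colon D\to\mathbb{Z}$. No fiber of $g$ contains a pair $x\ll_jy$, so each fiber has a suitable map to $\mathbb{Z}^j$. Use $g$ as the first coordinate and these maps for the remaining coordinates. The case $j=m$, $D=P$ is the lemma. \qed
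\end{proof}

Lemmas~\ref{lem-obstr}, \ref{lem-ord} and~\ref{lem-scat} prove Proposition~\ref{prop-K}: the classes $\Nat^*$ and $\Ord^*$ follow by symmetry, and for $\Any$ consistency suffices.

\medskip\noindent
{\em Proof of Theorem~\ref{thm-term}.}
A position of $\tau[I]$ is given by a leaf $\lambda$ of $\tau$ and a coordinate $i_e\in I_e$ for every power $e$ that contains $\lambda$. We add arbitrary coordinates for the other powers. The leaf determines the letter. To compare two positions, go through the powers containing both leaves, from the outermost to the innermost. The first one in which the coordinates differ decides. If there is none, the order of the leaves in $\tau$ decides.

Consider $d$-trees that provide at each node a set of propositions, a leaf for every point of the bag, and a frame for every power $e$. Such a tree contains a frame tree $f_e$ for each $e$. By the rule above, each of its labels determines a label of an abstraction. Let $\Amc'$ be the automaton that checks that adjacent nodes assign the same leaves to common points, runs $\Bmc_{K_e}$ on $f_e$ for every $e$, and runs $\Amc$ on the determined labels.

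If $\Amc$ is $u$-satisfiable for some $u\emb\tau[I]$, then the leaves and coordinates of a witnessing register tree give a tree accepted by $\Amc'$, by Proposition~\ref{prop-K}(a). Conversely, if $\Amc'$ is non-empty, then it accepts a regular tree. All its components $f_e$ are regular. By Proposition~\ref{prop-K}(b) there is an $m$ such that each $f_e$ is realizable in $K_e[m]$. Together with the leaves, these realizations define a register tree over $\tau[m]\in\Cmc(\tau)$ whose abstraction is accepted by $\Amc$.

Finally, $\Amc'$ has $n+O(k^2|\tau|)$ states and a transition table of size $2^{\poly(d+k+|\tau|+\log s)}$. The time bound follows from Theorem~\ref{thm-aut}. \qed

\medskip
By Lemma~\ref{lem-chi}, Lemma~\ref{lem-ctl} and Theorem~\ref{thm-term}, the relation $\emb$ between regular words is decidable. We use this in the next section.

\section{Concrete domains over arbitrary linear orders}

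The technical core of this section is the following description of avoidance classes.

\begin{proposition}\label{prop-av}
From a finite set $B$ of regular words one can compute terms $\tau_1,\dots,\tau_r$ with $\Av(B)=\Cmc(\tau_1)\cup\dots\cup\Cmc(\tau_r)$.
\end{proposition}
Before proving it, we derive our main results.

\begin{theorem}\label{thm-main}
For every colored order $\Lmc$ with finitely many predicates, $\SAT(\Lmc)$ is $2\EXPTIME$-complete.
\end{theorem}
\begin{proof}
Hardness is inherited from $\CTL^*$ without constraints \cite{VS85}. Let $\sigma$ be the set of predicates of $\Lmc$. Apply Lemma~\ref{lem-wqo} to the set of regular words that do not embed into $\Lmc_\sigma$, and apply Proposition~\ref{prop-av} to the resulting finite set $B$. The terms $\tau_1,\dots,\tau_r$ depend only on $\Lmc$. We claim that $\phi$ is $\Lmc$-satisfiable if and only if it is satisfiable over a word from some $\Cmc(\tau_j)$. By Lemma~\ref{lem-ctl} and Theorem~\ref{thm-term}, the latter can be tested in doubly exponential time.

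If $\phi$ is $\Lmc$-satisfiable, then it is $u$-satisfiable for some countable $u\emb\Lmc_\sigma$, and $u\in\Av(B)$. Conversely, if $\phi$ is satisfiable over a word from $\Cmc(\tau_j)$, then it is $\tau_j[m]$-satisfiable for some $m$ by Theorem~\ref{thm-term}. So it is $T$-satisfiable for a regular word $T\in\Av(B)$. By the choice of $B$ we have $T\emb\Lmc_\sigma$. \qed
\end{proof}

\begin{theorem}\label{thm-basis}
From a formula $\phi$ with predicates in the finite set $\sigma$ one can compute a finite set $B_\phi$ of regular words over $2^\sigma$ such that for every colored order $\Lmc$ with these predicates (and possibly others):
\[
\phi\text{ is $\Lmc$-satisfiable}\iff T\emb\Lmc_\sigma\text{ for some }T\in B_\phi.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm-term}, the set $U$ of regular words $T$ for which $\phi$ is $T$-satisfiable is decidable. Enumerate all regular words, and let $B_i$ consist of those among the first $i$ that belong to $U$. Using Proposition~\ref{prop-av} and Theorem~\ref{thm-term}, search for an $i$ such that $\phi$ is not satisfiable over any word of $\Av(B_i)$, and output $B_\phi=B_i$.

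The search terminates. By Lemma~\ref{lem-wqo} we have $U\cap\Av(B_i)=\emptyset$ for large $i$. On the other hand, if $\phi$ is satisfiable over a word of $\Av(B_i)$, then it is satisfiable over a regular word of $\Av(B_i)$, as in the previous proof.

If a word of $B_\phi\subseteq U$ embeds into $\Lmc_\sigma$, then $\phi$ is $\Lmc$-satisfiable. Otherwise every countable $u\emb\Lmc_\sigma$ lies in $\Av(B_\phi)$, so $\phi$ is not $\Lmc$-satisfiable. \qed
\end{proof}
Theorem~\ref{thm-basis} and Lemma~\ref{lem-chi} are reductions in opposite directions. Together they give:

\begin{theorem}\label{thm-iff}
Let $\Lmc$ be any colored order. Then $\SAT(\Lmc)$ is decidable if and only if one can decide, given a finite set $\sigma$ of predicates and a regular word $T$ over $2^\sigma$, whether $T\emb\Lmc_\sigma$.
\end{theorem}

We prove Proposition~\ref{prop-av} in three steps. We cut a countable word into finitely many homogeneous pieces, describe the factors of such pieces by terms, and finally describe the admissible sequences of pieces.

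An \emph{atom} is a letter or a regular word of the form $\eta_A$, $T^\omega$ or $T^{\omega^*}$. From the subexpressions of $B$ we obtain a finite set $\Xmc$ of atoms with the following properties. It contains all letters, every word of $B$ is a finite product of atoms from $\Xmc$, and so is $T$ whenever $T^\omega$ or $T^{\omega^*}$ is in $\Xmc$. For a word $u$ let
\[
\pr(u)=\{\alpha\in\Xmc\mid\alpha\emb u\}.
\]
We write $u\lesssim v$ if every finite product of atoms from $\Xmc$ that embeds into $u$ also embeds into $v$.

\begin{lemma}\label{lem-atoms}
\begin{enumerate}[(a)]
\item If $\alpha_1\cdots\alpha_m\emb uv$ for atoms $\alpha_i$, then there is $0\le j\le m$ with $\alpha_1\cdots\alpha_j\emb u$ and $\alpha_{j+1}\cdots\alpha_m\emb v$. Hence $\pr(uv)=\pr(u)\cup\pr(v)$, and $\lesssim$ is compatible with concatenation.
\item Let $I\in\{\omega,\omega^*\}$ and $\pr(u_i)\subseteq Y\subseteq\pr(v_i)$ for all $i\in I$. Then $\prod_{i\in I}u_i\lesssim\prod_{i\in I}v_i$.
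\end{enumerate}
\end{lemma}
\begin{proof}
An atom $T^\omega$ embeds into each of its non-empty final segments, and every other atom embeds into each of its non-empty initial segments. So an atom that is spread over $u$ and $v$ can be moved entirely to one side. This shows (a).

For (b) we may assume $I=\omega$ by symmetry. Let $\alpha_1\cdots\alpha_m\emb\prod_iu_i$ with all $\alpha_j\in\Xmc$. Each $\alpha_j$ with $j<m$ is mapped into a finite product of the $u_i$, so it belongs to $Y$ by (a). If $\alpha_m$ is not an $\omega$-power, then it embeds into its initial segments, and so it belongs to $Y$ as well. If $\alpha_m=T^\omega$, then the first copy of $T$ is mapped into a finite product, so the atoms of $T$ belong to $Y$. In both cases $\alpha_1\cdots\alpha_m$ is a finite product or an $\omega$-product of atoms from $Y$. The $i$-th of these atoms embeds into $v_i$. \qed
\end{proof}

A \emph{profile} is a set $Y=\pr(u)$ for a non-empty word $u$. Let $\overline{Y}$ be the product of the atoms of $Y$ in some order. By Lemma~\ref{lem-atoms}(a), a non-empty set $Y\subseteq\Xmc$ is a profile if and only if $\pr(\overline Y)=Y$. For a profile $Y$ we put
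\[
\Dmc_Y=\{u\text{ countable}\mid\pr(u)\subseteq Y\},\qquad
Y^+=\pr(\overline{Y}^{\,\omega}),\qquad Y^-=\pr(\overline{Y}^{\,\omega^*}).
\]
The profiles and the sets $Y^+,Y^-\supseteq Y$ are computable. A \emph{$(Y,+)$-piece} is an $\omega$-product of countable words that all have profile $Y$. A \emph{$(Y,-)$-piece} is an $\omega^*$-product of such words. Single letters also count as pieces. By Lemma~\ref{lem-atoms}(b), a $(Y,+)$-piece has profile $Y^+$, and every $\omega$-product of words from $\Dmc_Y$ lies in $\Dmc_{Y^+}$. The same holds for $\omega^*$ and $Y^-$.

\begin{lemma}\label{lem-pieces}
Every non-empty countable word ends with a letter or a $(Y,+)$-piece, and begins with a letter or a $(Y,-)$-piece (for suitable profiles $Y$). Every countable word is a finite product of pieces.
\end{lemma}
\begin{proof}
A non-empty countable word without a last position is an $\omega$-product of non-empty words $u_i$. Let $Y$ consist of the atoms that belong to infinitely many $\pr(u_i)$. Dropping finitely many factors and grouping the others gives a final segment that is a $(Y,+)$-piece. Initial segments are symmetric.

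Given $u$, let $v$ be the union of all initial segments of $u$ that are finite products of pieces. We show that $v$ is such a product itself. If $v$ is non-empty, it ends with a letter or a $(Y,+)$-piece $w$. Some initial segment $v'$ from the union meets $w$. The rest of $v$ after $v'$ is empty or a final segment of $w$, and a non-empty final segment of a $(Y,+)$-piece is again a $(Y,+)$-piece. So $v$ is a finite product of pieces. If $v$ were not all of $u$, we could extend it by a piece with which the rest of $u$ begins, contradicting its definition. \qed
\end{proof}

\begin{lemma}\label{lem-theta}
For every profile $Y$ one can compute a term $\theta_Y$ without $\Fin$ such that $\Dmc_Y=\Cmc(\theta_Y^{\Fin})$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$. Let $\rho$ be the concatenation of the following terms:
\begin{itemize}
\item the letters in $Y$;
\item $(a_1\cdots a_m)^{\Any}$ for each $A=\{a_1,\dots,a_m\}$ with $\eta_A\in\Dmc_Y$;
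\item $\theta_Z^{\Nat}$ for each profile $Z\subsetneq Y$ with $Z^+\subseteq Y$;
\item $\theta_Z^{\Nat^*}$ for each profile $Z\subsetneq Y$ with $Z^-\subseteq Y$.
\end{itemize}
By induction and Lemma~\ref{lem-terms}, the class $\Cmc(\theta_Z^{\Nat})$ consists of the $\omega$-products of words from $\Dmc_Z$, and similarly for $\Nat^*$. Since $\Dmc_Y$ is closed under concatenation, we get $\Cmc(\rho)\subseteq\Dmc_Y$. Conversely, a piece that lies in $\Dmc_Y$ belongs to $\Cmc(\rho)$, unless it is a $(Y,+)$-piece and $Y^+=Y$, or it is a $(Y,-)$-piece and $Y^-=Y$. We distinguish four cases.

\smallskip\noindent
{\em Case 1.} $Y^+\ne Y$ and $Y^-\ne Y$. By Lemma~\ref{lem-pieces} we can take $\theta_Y=\rho$.

\smallskip\noindent
{\em Case 2.} $Y^+=Y$ and $Y^-\ne Y$. We take $\theta_Y=\rho^{\Ord}$ and show $\Dmc_Y=\Cmc(\theta_Y)$, which suffices. The class $\Dmc_Y$ is closed under $\omega$-products. By transfinite induction it is closed under countable well-ordered products, so $\Cmc(\theta_Y)\subseteq\Dmc_Y$. Conversely, every non-empty word of $\Dmc_Y$ begins with a letter or a $(Z,-)$-piece, and this factor belongs to $\Cmc(\rho)$. Removing such factors by transfinite recursion writes the word as a countable well-ordered product of words from $\Cmc(\rho)$.

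\smallskip\noindent
{\em Case 3.} $Y^+\ne Y$ and $Y^-=Y$. Symmetrically, we take $\theta_Y=\rho^{\Ord^*}$.

\smallskip\noindent
{\em Case 4.} $Y^+=Y^-=Y$. We take $\theta_Y=\rho^{\Scat}$ and again show $\Dmc_Y=\Cmc(\theta_Y)$. By Hausdorff's theorem, $\Dmc_Y$ is closed under countable scattered products, so $\Cmc(\theta_Y)\subseteq\Dmc_Y$. Conversely, let $u\in\Dmc_Y$ be non-empty. For positions $x\le y$ of $u$, put $x\sim y$ and $y\sim x$ if the factor $u[x,y]$ belongs to $\Cmc(\theta_Y)$. The class $\Cmc(\theta_Y)$ contains the letters of $u$, and it is closed downwards under $\emb$ and closed under countable scattered products. Hence $\sim$ is an equivalence relation with convex classes. Each class is a $\mathbb{Z}$-indexed product of factors that are bounded within the class, so it belongs to $\Cmc(\theta_Y)$. It follows that no two classes are adjacent. If there is only one class, we are done.

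Otherwise the classes are densely ordered. Choose $x<y$ with $x\not\sim y$ such that the set $A$ of letters of $u[x,y]$ is minimal. By density, $u[x,y]$ contains a $\mathbb{Q}$-indexed family of disjoint closed intervals with inequivalent ends. By minimality, each of them contains all letters of $A$. Thus $\eta_A\emb u$, and so $\eta_A\in\Dmc_Y$. But then $\Cmc(\rho)$ contains all countable words over $A$, including $u[x,y]$. This contradicts $x\not\sim y$. \qed
\end{proof}

\noindent
{\em Proof of Proposition~\ref{prop-av}.}
Let $\Gamma$ be the finite set consisting of the letters and the terms $\theta_Y^{\Nat}$ and $\theta_Y^{\Nat^*}$ for all profiles $Y$. For $\gamma\in\Gamma$ let $\gamma^\circ$ be the letter itself, $\overline{Y}^{\,\omega}$ or $\overline{Y}^{\,\omega^*}$, respectively. Lemmas~\ref{lem-atoms}(b) and~\ref{lem-theta} show:
\begin{enumerate}[(i)]
\item $u\lesssim\gamma^\circ$ for all $u\in\Cmc(\gamma)$;
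\item for every piece $u$ there is $\gamma\in\Gamma$ with $u\in\Cmc(\gamma)$ and $\gamma^\circ\lesssim u$.
\end{enumerate}
Let $M$ be the set of finite sequences $\gamma_1\cdots\gamma_m$ over $\Gamma$ with $\gamma_1^\circ\cdots\gamma_m^\circ\in\Av(B)$. If $u$ is countable and $u\lesssim v\in\Av(B)$, then $u\in\Av(B)$. Therefore
\begin{equation}\label{eq-union}
\Av(B)=\bigcup_{\gamma_1\cdots\gamma_m\in M}\Cmc(\gamma_1\cdots\gamma_m).
\end{equation}
Here ``$\supseteq$'' follows from (i), and ``$\subseteq$'' follows from (ii) and Lemma~\ref{lem-pieces}.

By Lemma~\ref{lem-atoms}(a), a non-empty sequence $\gamma_1\cdots\gamma_m$ is not in $M$ if and only if some word of $B$ can be cut into $m$ consecutive, possibly empty, products of its atoms such that the $j$-th one embeds into $\gamma_j^\circ$. A finite automaton can guess the cuts, so $M$ is effectively a regular language. It is also closed under deleting symbols. Every such language is effectively a finite union of products of languages $\{\varepsilon,\gamma\}$ and $\Delta^*$ with $\gamma\in\Gamma$ and $\Delta\subseteq\Gamma$ \cite{ACBJ04}. In each product replace $\{\varepsilon,\gamma\}$ by $\gamma$, and replace $\{\delta_1,\dots,\delta_n\}^*$ by $(\delta_1\cdots\delta_n)^{\Fin}$. By \eqref{eq-union} and Lemma~\ref{lem-terms}, the resulting terms are as required. \qed

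\section{Extensions, Applications, Open Problems}\label{sec-ext}

By Theorem~\ref{thm-basis} and Lemma~\ref{lem-chi}, two colored orders have the same satisfiable formulas if and only if the same regular words embed into them. For example, the well-ordered regular words over one letter are the non-zero ordinals below $\omega^\omega$. So $\CTL^*$ distinguishes any two ordinals up to $\omega^\omega$, and no two ordinals from $\omega^\omega$ onwards.

Since the term is part of the input in Theorem~\ref{thm-term}, we also get optimal bounds for infinite signatures. The following contains the main theorem of \cite{CKL13} and the $\CTL^*$ upper bound of \cite{DQ25}.

\begin{corollary}
Let $\Lmc$ be the structure $\Zmc$ from \eqref{eq-Z}, with or without an additional predicate for the primes. Then $\SAT(\Lmc)$ is $2\EXPTIME$-complete, with constants and moduli written in binary.
\end{corollary}
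\begin{proof}
Let $\sigma$ be the set of predicates in $\phi$, and let $\delta$ be the product of the moduli. Choose $N\ge\delta$, exponential in $|\phi|$, such that all constants lie in $[-N,N]$. Let $w_0$ be the factor of $\Lmc_\sigma$ on $[-N,N]$. Let $w_-$ and $w_+$ list the letters that occur to its left and to its right. Every residue class modulo $\delta$ contains infinitely many non-primes on both sides. It contains infinitely many primes if it is coprime to $\delta$ (Dirichlet), and no prime above $N$ otherwise. Hence $w_-$ and $w_+$ can be computed in exponential time, and $\Lmc_\sigma\equiv w_-^{\omega^*}w_0w_+^\omega$. Apply Theorem~\ref{thm-term} to $\Amc_\phi$ and the exponentially long term $w_-^{\Nat^*}w_0w_+^{\Nat}$. \qed
\end{proof}

The upper bounds in Theorems~\ref{thm-main} and~\ref{thm-basis} use the formula only through the automaton of Lemma~\ref{lem-ctl}. They therefore carry over to other logics. Constraint $\ECTL^*$ has the tree model property \cite{CKL16} and translates into automata, so it is decidable over every colored order with finitely many predicates. Consider next the modal $\mu$-calculus whose modalities are guarded by boolean combinations of constraints on the current and the next state. Unraveling a model and keeping one witness for each diamond subformula gives a tree model of linear degree, and the usual automaton has polynomially many states. So this logic is in $\EXPTIME$ over each of these orders, which matches the lower bound without constraints.

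Theorem~\ref{thm-main} does not extend to partial orders, even without predicates.

\begin{proposition}
There is a partial order of width two over which satisfiability for $\LTL$ with constraints is undecidable.
\end{proposition}
\begin{proof}
On $\mathbb{N}$ let $x\prec y$ if $x+2\le y$. Two different numbers are incomparable, written $x\parallel y$, if and only if they differ by one. So the width is two. Moreover, $y=x+1$ holds if and only if $x\parallel y$, $x\prec z$ and $z\parallel y$ for some $z$. With auxiliary variables for $z$, a formula can thus increment and decrement variables. A variable that never changes serves as zero. Hence formulas can simulate two-counter machines, as in \cite{DD07}. \qed
\end{proof}

We leave two questions open. The first is whether the set $B_\phi$ of Theorem~\ref{thm-basis} can be computed in elementary time; our termination argument rests on Kruskal's theorem. The second is whether Theorem~\ref{thm-main} holds for every single semi-linear (tree-like) order. Positive results are known for the prefix order on strings \cite{DDe16} and for several classes of semi-linear orders \cite{CFKL17}, whereas combining the prefix, suffix and infix relations leads to undecidability \cite{Mic26}. An approach along our lines would need an analogue of Proposition~\ref{prop-av} for trees.

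\end{document}
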